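\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=25truemm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\uAut}{\underline{\mathrm{Aut}}}

\begin{document}

\title[Stable rationality for group schemes]{On stable rationality for the simple\\ group schemes of Witt type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Otabe states that, over an algebraically closed field of characteristic $p>3$, the finite simple group scheme attached to the generalized Witt algebra $W(m;\bm{n})$ has a retract rational classifying space when $\bm{n}=\bm{1}$ or $m=1$. We give a short proof, which yields stable rationality and applies to all $m$ and $\bm{n}$. It consists in writing down free generators for the field of invariants of one generically free representation.
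\end{abstract}

\maketitle

\section{Introduction}

Saltman showed in \cite{Saltman} that Noether's problem can fail over an algebraically closed field: for some finite groups $G$, the classifying space $BG$ is not even retract rational. Over an algebraically closed field $k$ of characteristic $p>0$, the problem also arises for finite \emph{connected} group schemes. Otabe \cite{Otabe} gave positive answers for several families. Erol and Valloni \cite{EV} have since found a counterexample for each $p\ge5$, namely a central extension of $\alpha_p^3$ by $\mu_p^3$. Their example is nilpotent, so it does not decide the following question.

\begin{ques}
Does every finite connected non-abelian simple $k$-group scheme have a stably rational classifying space?
\end{ques}

Our purpose is to give a simple proof of the main theorem of \cite{Otabe}. The proof also answers this question for all group schemes of Witt type.

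Section \ref{sec:finite} collects standard facts on finite group schemes. As an aside, we note there that an argument of Miyata \cite{Miyata} gives Otabe's other rationality theorem \cite[Theorem 1.2]{Otabe} in the following stronger form. It is not used later.

\begin{thm}(cf.\ Theorem \ref{thm:trig})
The classifying space of a finite trigonalizable $k$-group scheme is stably rational.
\end{thm}

Section \ref{sec:Witt} concerns the generalized Witt algebras $W(m;\bm{n})$, where $m\ge 1$ and $\bm{n}\in\Z_{>0}^m$. Let $\Gamma(m;\bm{n})$ be the first Frobenius kernel of $\uAut_k(W(m;\bm{n}))$. This is the finite simple group scheme that corresponds to $W(m;\bm{n})$ (cf.\ \cite{Viviani}). Our main result is the next theorem.

\begin{thm}(cf.\ Theorem \ref{thm:main})\label{thm:intro}
Let $k$ be algebraically closed of characteristic $p>3$. For all $m$ and $\bm{n}$, the classifying space $B\Gamma(m;\bm{n})$ is stably rational, and hence retract rational, over $k$.
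\end{thm}

Retract rationality for $\bm{n}=\bm{1}$ or $m=1$ is \cite[Theorem 1.3]{Otabe}, and we know of no other earlier treatment. The argument there decomposes the full automorphism group scheme and transfers the problem to it (see Remark \ref{rem:Aut} on this step). It then lifts twisted forms of $W(m;\bm{n})$ from fields to local rings, using an extension of the classification by Ree \cite{Ree}, Wilson \cite{Wilson} and Waterhouse \cite{Wat91}.

None of these steps is needed here. Put $N=n_1+\cdots+n_m$, and let $V$ be the sum of $N$ copies of the divided power algebra $A$ on which $W(m;\bm{n})$ acts. The generic point of $V$ is a system of coordinates on $A$. We expand $N$ explicit differential forms in these coordinates. Certain coefficients of the expansions, together with the constant terms of the coordinates, freely generate $k(V)$ (Proposition \ref{prop:gen}). All but $m$ of the forms are invariant, and so are their coefficients. Raising the remaining generators to the $p$-th power gives a rational field of invariants, and a comparison of degrees shows that it contains every invariant.

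Apart from the general facts of Section \ref{sec:pre}, the proof quotes only the classical description of $\Der_k(W(m;\bm{n}))$. As in \cite{Otabe}, this serves to identify $\Gamma(m;\bm{n})$.

Several ingredients have earlier sources. Presenting a form of a truncated polynomial ring by a system of generators underlies \cite{Wat71} and Otabe's treatment of $\bm{n}=\bm{1}$. The identity (\ref{eq:identity}) restates the known expression for the special derivations in truncated polynomial coordinates (cf.\ \cite{Ree}). Reading off invariants from the components of a tensor in an invariant frame is the classical method of moving frames.

\section{Finite group schemes}\label{sec:finite}

\subsection{Preliminaries}\label{sec:pre}

This subsection states the general results that we use. Let $k$ be a field of characteristic $p>0$, and let $G$ be a finite $k$-group scheme, of order $|G|=\dim_k k[G]$.

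\begin{prop}(cf.\ \cite[Expos\'e V, Th\'eor\`eme 4.1]{SGA3})\label{prop:quot}
Let $G$ act on an affine $k$-scheme $\Spec S$. Then $S$ is integral over $S^G$. If the action is free, then $\Spec S\to\Spec S^G$ is a $G$-torsor, so $S$ is locally free of rank $|G|$ over $S^G$.
\end{prop}

Suppose that $S$ is a domain. By integrality, each nonzero element of $S$ divides a nonzero invariant. Hence $\Frac S=S\otimes_{S^G}\Frac(S^G)$, the action extends to $\Frac S$, and
\begin{equation}\label{eq:frac}
(\Frac S)^G=\Frac(S^G).
\end{equation}

A representation $V$ of $G$ is \emph{generically free} if $G$ acts freely on a nonempty $G$-stable affine open subset $U\subset V$. The quotient $BG=U/G$ is then a \emph{classifying space} of $G$. By the above,
\begin{equation}\label{eq:degree}
k(BG)=k(V)^G,\qquad [k(V):k(V)^G]=|G|.
\end{equation}
Any two classifying spaces of $G$ are stably birational, and a stably rational variety is retract rational (cf.\ \cite[Sections 3 and 4]{Mer}). It is therefore enough to find one generically free $V$ for which $k(V)^G$ is purely transcendental over $k$.

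\begin{prop}(cf.\ \cite[II, \S7]{DG})\label{prop:ht1}
Suppose that $G$ has height one, that is, $G$ equals its first Frobenius kernel. Then $|G|=p^{\dim\Lie(G)}$. For an affine algebraic group scheme $H$, homomorphisms $G\to H$ correspond bijectively to homomorphisms of restricted Lie algebras $\Lie(G)\to\Lie(H)$, and embeddings correspond to injections. A vector in a $G$-module is invariant if and only if $\Lie(G)$ kills it.
\end{prop}

\subsection{Trigonalizable group schemes}

Recall that $G$ is \emph{trigonalizable} if it is an extension of a diagonalizable group scheme by a unipotent one. The following proof is the division argument of Miyata \cite{Miyata}, written for a coaction.

\begin{thm}\label{thm:trig}
If $G$ is finite and trigonalizable, then $k(V)^G$ is purely transcendental over $k$ for every finite dimensional representation $V$. In particular, $BG$ is stably rational.
\end{thm}

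\begin{proof}
Every nonzero representation of $G$ contains a stable line, because the vectors fixed by the unipotent normal subgroup form a nonzero representation of the diagonalizable quotient. So $V^*$ has a basis $t_1,\dots,t_r$ such that $kt_1+\cdots+kt_i$ is stable for each $i$. Fix $i$, and put $L=k(t_1,\dots,t_{i-1})$ and $t=t_i$. The coaction $\rho\colon L[t]\to(L\otimes k[G])[t]$ does not raise degrees.

Since $L[t]$ is integral over $L[t]^G$, there are invariants of positive degree. Let $q$ be one of least positive degree. Given $f\in L[t]^G$, write $f=aq+b$ with $\deg b<\deg q$. Then $f=\rho(a)q+\rho(b)$. The leading coefficient of $q$ is a unit, so division by $q$ is unique in $(L\otimes k[G])[t]$. Thus $a$ and $b$ are invariant, and $b\in L^G$ by the choice of $q$. Induction on $\deg f$ gives $L[t]^G=L^G[q]$. By (\ref{eq:frac}) we get $L(t)^G=L^G(q)$, and the theorem follows by induction on $i$.
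\end{proof}

\section{Simple group schemes of Witt type}\label{sec:Witt}

\subsection{The generalized Witt algebras and their invariant forms}\label{sec:forms}

In this subsection we let $\Gamma(m;\bm{n})$ act on a truncated polynomial ring and exhibit differential forms that it fixes. Let $k$ be algebraically closed of characteristic $p>3$. Fix $\bm{n}=(n_1,\dots,n_m)$ and put $N=n_1+\cdots+n_m$.

The divided power algebra $A=A(m;\bm{n})$ is the commutative $k$-algebra with basis $x_1^{(r_1)}\cdots x_m^{(r_m)}$, where $0\le r_i<p^{n_i}$, and with $x_i^{(r)}x_i^{(r')}=\binom{r+r'}{r}x_i^{(r+r')}$. It is a truncated polynomial ring in $N$ variables:
\[
A=k[y_{is}]/(y_{is}^p),\qquad y_{is}=x_i^{(p^s)}\quad(1\le i\le m,\ 0\le s<n_i).
\]
Thus $\dim_kA=p^N$, and the module of K\"ahler differentials $\Omega=\Omega^1_{A/k}$ is free over $A$ on the $dy_{is}$. Let $\varepsilon\colon A\to k$ be the algebra map with $\varepsilon(y_{is})=0$.

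Let $\partial_i$ be the derivation of $A$ with $\partial_i(x_j^{(r)})=\delta_{ij}x_j^{(r-1)}$ for $r\ge1$. The generalized Witt algebra is $W(m;\bm{n})=\bigoplus_iA\partial_i$. By \cite[Lemma 4]{Wilson} or \cite[Theorem 7.1.2]{Strade}, the adjoint action identifies $\Der_k(W(m;\bm{n}))$ with the restricted subalgebra
\[
\g=\bigoplus_{i=1}^mA\partial_i\ \oplus\ \bigoplus_{i=1}^m\bigoplus_{s=1}^{n_i-1}k\,\partial_i^{p^s}\ \subset\ \Der_k(A).
\]
So $\Gamma=\Gamma(m;\bm{n})$ is the group scheme of height one with Lie algebra $\g$. By Proposition \ref{prop:ht1}, it is a subgroup scheme of $\uAut_k(A)$, and
\begin{equation}\label{eq:order}
|\Gamma|=p^{\ell},\qquad \ell=\dim\g=N+m(p^N-1).
\end{equation}
In the induced representation on $\Omega$, an element $D\in\g$ acts by $D(a\,db)=D(a)\,db+a\,d(Db)$.

\begin{definition}
With the convention $y_{i,-1}=0$, put
\[
\theta_{is}=dy_{is}+y_{i,s-1}^{p-1}\,dy_{i,s-1}\in\Omega\qquad(1\le i\le m,\ 0\le s<n_i).
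\]
\end{definition}

\begin{lem}\label{lem:theta}
If $s\ge1$, then $\g$ kills $\theta_{is}$.
\end{lem}

\begin{proof}
Put $q=p^{s-1}$ and $y=y_{i,s-1}=x_i^{(q)}$. For $1\le r\le p-1$, Lucas' theorem gives $\binom{rq+q-1}{q}\equiv r \pmod p$, that is, $y\,x_i^{(rq-1)}=r\,x_i^{((r+1)q-1)}$. Hence $y^{p-1}x_i^{(q-1)}=(p-1)!\,x_i^{(pq-1)}=-x_i^{(pq-1)}$. This says that
\begin{equation}\label{eq:identity}
Dy_{is}+y^{p-1}Dy=0
\end{equation}
for $D=\partial_i$. Both terms vanish for $D=\partial_j$ with $j\ne i$. The left side is $A$-linear in $D$, so (\ref{eq:identity}) holds for all $D\in W(m;\bm{n})$. For such $D$ we get
\[
D\theta_{is}=d(Dy_{is})+(p-1)y^{p-2}D(y)\,dy+y^{p-1}d(Dy)=d\bigl(Dy_{is}+y^{p-1}Dy\bigr)=0.
\]
Finally, $\Omega$ is a restricted $\g$-module, so the $p$-power iterates of the $\partial_j$ kill $\theta_{is}$ as well.
\end{proof}

\subsection{Coordinates on a generically free representation}\label{sec:coord}

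In this subsection we construct generators for the function field $E=k(V)$ of the representation $V=A^{\oplus N}$, which has dimension $Np^N$.

Let $\Lambda=\{0,\dots,p-1\}^N$. Let $U\subset V$ be the locus of tuples $(a_1,\dots,a_N)$ whose monomials $a^\alpha=a_1^{\alpha_1}\cdots a_N^{\alpha_N}$, for $\alpha\in\Lambda$, form a basis of $A$. It is the nonvanishing locus of a determinant, so it is an affine open subset. It contains the tuple $(y_{is})$. For any $k$-algebra $R$, an $R$-algebra automorphism of $A\otimes R$ preserves $U(R)$, and it is the identity if it fixes a point of $U(R)$. Therefore $\Gamma$ acts freely on $U$, and $V$ is generically free.

Let $(f_1,\dots,f_N)\in U(E)$ be the generic point. Explicitly,
\[
f_j=\sum_{r}v_r\otimes t_{jr}\in A\otimes E,
\]
where $(v_r)$ is a $k$-basis of $A$ and the $t_{jr}$ are the corresponding linear coordinates on $V$. Extend $\varepsilon$ and $d$ to $A\otimes E$ by $E$-linearity. The monomials $f^\alpha$, for $\alpha\in\Lambda$, form an $E$-basis of $A\otimes E$. Hence the $Np^N$ forms $f^\alpha df_j$ span $\Omega\otimes E$, and by dimension they form an $E$-basis.

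For each $\alpha\in\Lambda\setminus\{0\}$, choose an index $j$ with $\alpha_j\ne0$, and let $e_j$ be the $j$-th unit vector. For $\omega\in\Omega\otimes E$, let $c_\alpha(\omega)\in E$ be the coefficient of $f^{\alpha-e_j}df_j$ in $\omega$, divided by $\alpha_j$. These linear forms recover the nonconstant coefficients of a function from its differential:
\begin{equation}\label{eq:integrate}
c_\alpha(da)=a_\alpha\qquad\text{for}\quad a=\sum_{\beta\in\Lambda}a_\beta f^\beta,\quad a_\beta\in E.
\end{equation}

\begin{definition}
We define $N+N(p^N-1)=Np^N$ elements of $E$ by
\begin{align*}
b_j&=\varepsilon(f_j)&&(1\le j\le N),\\
h_{is\alpha}&=c_\alpha(\theta_{is})&&(1\le i\le m,\ 0\le s<n_i,\ \alpha\in\Lambda\setminus\{0\}).
\end{align*}
\end{definition}

\begin{lem}\label{lem:inv}
If $s\ge1$, then $h_{is\alpha}\in E^\Gamma$.
\end{lem}

\begin{proof}
Let $\g$ act diagonally on $A\otimes E$ and $\Omega\otimes E$. This action obeys the Leibniz rule and commutes with $d$. The element $f_j\in A\otimes V^*$ is the $j$-th projection $V\to A$, which is equivariant. So $\g$ kills each $f_j$, and hence each $f^\beta df_j$. Write $\theta_{is}=\sum g_{j\beta}f^\beta df_j$ with $g_{j\beta}\in E$. By Lemma \ref{lem:theta},
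\[
0=D\theta_{is}=\sum D(g_{j\beta})\,f^\beta df_j\qquad(D\in\g).
\]
Thus every $g_{j\beta}$ is invariant, and $h_{is\alpha}$ is a scalar multiple of one of them.
\end{proof}

\begin{prop}\label{prop:gen}
The elements $b_j$ and $h_{is\alpha}$ generate the field $E$ over $k$.
\end{prop}

\begin{proof}
Let $K\subset E$ be the subfield that they generate over $k$, and put
\[
A'=\bigoplus_{\alpha\in\Lambda}Kf^\alpha\subset A\otimes E.
\]
Since $f_j^p=\varepsilon(f_j)^p=b_j^p\in K$, this is a $K$-subalgebra.

We show that $y_{is}\in A'$ by induction on $s$, starting from $y_{i,-1}=0$. Suppose that $y=y_{i,s-1}$ lies in $A'$. Then $y^{p-1}dy\in\sum_jA'\,df_j$, so $c_\alpha(y^{p-1}dy)\in K$ for all $\alpha\neq0$. Write $y_{is}=\sum a_\alpha f^\alpha$ with $a_\alpha\in E$. By (\ref{eq:integrate}),
\[
a_\alpha=c_\alpha(dy_{is})=h_{is\alpha}-c_\alpha(y^{p-1}dy)\in K\qquad(\alpha\ne0).
\]
Applying $\varepsilon$ to the expansion of $y_{is}$ gives $a_0=-\sum_{\alpha\ne0}a_\alpha b^\alpha\in K$. Hence $y_{is}\in A'$.

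It follows that $A\otimes K\subset A'$. Both have dimension $p^N$ over $K$, so they are equal. In particular each $f_j$ lies in $A\otimes K$. This means that all the coordinates $t_{jr}$ lie in $K$, so $K=E$.
\end{proof}

\subsection{Stable rationality for the generalized Witt algebras}

We can now determine the field of invariants, and so prove Theorem \ref{thm:intro}.

\begin{thm}\label{thm:main}
The field $k(V)^{\Gamma}$ is purely transcendental over $k$, with free generators
\[
b_j^p,\qquad h_{i0\alpha}^p,\qquad h_{is\alpha}\quad(s\ge1).
\]
Consequently $B\Gamma(m;\bm{n})$ is stably rational, and hence retract rational, for all $m$ and $\bm{n}$.
\end{thm}

\begin{proof}
Let $F$ be the field generated over $k$ by the listed elements. The Lie algebra $\g$ acts on $E$ by derivations, so it kills $p$-th powers. Together with Lemma \ref{lem:inv}, this gives $F\subset E^\Gamma$.

By Proposition \ref{prop:gen}, $E$ is generated over $F$ by the $b_j$ and the $h_{i0\alpha}$. There are $N+m(p^N-1)=\ell$ of these, and their $p$-th powers lie in $F$. Using (\ref{eq:order}) and (\ref{eq:degree}), we obtain
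\[
[E:F]\le p^\ell=|\Gamma|=[E:E^\Gamma].
\]
Therefore $F=E^\Gamma$. This field has transcendence degree $Np^N$ over $k$, so its $Np^N$ listed generators are algebraically independent. Since $V$ is generically free, the last assertion follows from Section \ref{sec:pre}.
\end{proof}

We end with two remarks, which the proof does not depend on.

\begin{rem}
The hypotheses on $k$ were used only to identify $\Lie(\Gamma(m;\bm{n}))$ with $\g$. The same proof applies, over any field of positive characteristic, to the group scheme of height one with Lie algebra $\g$.
\end{rem}

\begin{rem}\label{rem:Aut}
There is a further reason to avoid $G=\uAut_k(W(m;\bm{n}))$. The passage from $G$ to $\Gamma$ in \cite[Theorem 1.4 and Corollary 3.12]{Otabe} relies on the smoothness of $G/\Gamma$, which fails for $W(1;n)$ with $n\ge3$.

To see this, identify $G$ with the stabilizer of $W(1;n)$ in $\uAut_k(A)$ \cite[Theorem C]{Wat91}. Let $\tau(\varphi)$ be the coefficient of $x^{(p)}$ in $\varphi(x)$. For $\varphi\in G(k)$ we have $\partial\circ\varphi=\partial(\varphi(x))\cdot(\varphi\circ\partial)$. By induction, $\varphi(x^{(r)})=\varphi(x)^{(r)}$ for $r<p^n$, where the right side is formed in the untruncated divided power algebra. The coefficient of $x^{(p^n)}$ in $\varphi(x)^{(p^{n-1})}$ is $\tau(\varphi)^{p^{n-1}}$, and it must vanish because this element lies in $A$. So $\tau$ is a nilpotent function on $G$. On the other hand, $x^{(r)}\mapsto(x+tx^{(p)})^{(r)}$ defines a point of $G$ over $k[t]/(t^{p^{n-1}})$ at which $\tau=t$. For $n\ge3$, therefore, $\tau^p$ is a nonzero nilpotent function on $G/\Gamma$. By Theorem \ref{thm:main}, the statement of \cite[Theorem 1.3]{Otabe} is nevertheless correct.
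\end{rem}

\end{document}
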